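# Single-step conversion of nitrogen-vacancy photons to telecom with the poling noise forbidden by momentum conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a geometry that removes the dominant noise source from the one-step conversion of nitrogen-vacancy (NV) photons from 637 nm to 1588 nm in periodically poled lithium niobate. This noise is spontaneous down-conversion of the 1064 nm pump, enabled by poling errors. We cross the domain walls obliquely, so that the partner of a noise photon would need more momentum along the walls than a propagating wave can carry. For straight walls at arbitrary positions, we prove a bound on the remaining noise that is proportional to the mid-infrared absorption. For an absorption of 0.01 cm⁻¹, an explicit design has at most 0.42 down-conversion photons s⁻¹ GHz⁻¹, forty times below the lowest measured noise we know for a one-step NV converter. Its mean internal efficiency exceeds 99% with wall errors of ±0.4 µm. The work is theoretical, and it does not bound Raman scattering or fluorescence.

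---

Quantum networks distribute entanglement between remote qubits by means of photons [1]. NV centers in diamond have been entangled in this way, first within a laboratory [2] and later between cities [3]. Long links require their 637 nm photons to be converted to the telecom band.

Dréau *et al.* [4] achieved this for single NV photons by difference frequency generation (DFG) in periodically poled lithium niobate (PPLN). They obtained a total efficiency of 17%, an internal efficiency of about 65% and a signal-to-noise ratio (SNR) of about 7. They attributed the pump-induced noise to spontaneous parametric down-conversion (SPDC), in which a pump photon splits into a telecom photon and a 3.2 µm idler. This process is not phase matched, but random displacements of the domain walls supply the missing momentum [5–7].

Several remedies have since been developed. A better poled crystal gave about 920 noise photons s⁻¹ GHz⁻¹ at 72% internal efficiency [8]. Other work uses a cavity for the converted light [9], tuning to a minimum of the noise spectrum [10], or adapted poling [11]. The quietest one-step NV converter known to us gives up poling altogether. It reaches 17 s⁻¹ GHz⁻¹ at 43% external efficiency (60% internal), with 360 W of circulating pump [7,12]. Two-step converters forbid SPDC by energy conservation, at the cost of a second stage and a pump near 2 µm [13,14].

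Here, we forbid the noise by momentum conservation, while keeping one step, the 1064 nm pump and the large coefficient $d_{33}$. A misplaced wall supplies momentum only along its normal. This fact also governs Cherenkov harmonic generation at domain walls [15], but we are not aware of its use to suppress converter noise. We first find the angles at which DFG is phase matched and the idler is evanescent. We then bound the efficiency and the noise, including idler absorption, and deduce the photon statistics. Derivations are collected in the Supplemental Material.

## I. Conversion and noise rejection geometry

We consider a z-cut lithium niobate layer of thickness $h=8$ µm between air and a transparent substrate of lower index, such as sapphire. The walls are planes normal to $x$, so the nonlinear coefficient is $d_{33}s(x)$ with $s=\pm1$. The linear permittivity is uniaxial about $z$ and depends only on $z$.

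The NV signal (s), the pump (p) and the telecom light (t) are polarized along $z$. The signal and telecom beams travel together at an angle $\theta$ to $x$. The pump travels at an angle $\theta_p=\theta+\gamma$. Quasi-phase matching [16] with a grating wavenumber $K$ requires

$$
k_p\sin\theta_p=(k_s-k_t)\sin\theta,\qquad K=(k_s-k_t)\cos\theta-k_p\cos\theta_p. \tag{1}
$$

Wherever the walls lie, momentum along $y$ is conserved. An SPDC photon emitted into the telecom beam therefore leaves its idler (i) with

$$
q=k_p\sin\theta_p-k_t\sin\theta=(k_s-2k_t)\sin\theta . \tag{2}
$$

Let $k_0=\omega_i/c$ with $\omega_i=\omega_p-\omega_t$. Let $k_i=n_ik_0$, where $n_i$ is the largest extraordinary index of the stack at $\omega_i$. The idler is evanescent if $q>k_i$. This is compatible with Eq. (1) when

$$
\frac{k_i}{k_s-2k_t}<\sin\theta<\frac{k_p}{k_s-k_t}. \tag{3}
$$

This window exists whenever the dispersion is normal. In that case $\Delta_1=k_s-k_p-k_t$ and $\Delta_2=k_p-k_t-k_i$ are positive, and

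$$
k_p(k_s-2k_t)-k_i(k_s-k_t)=(k_p-k_i)\Delta_1+k_p\Delta_2>0 .
$$

For the NV wavelengths the window is $57.6^\circ<\theta<73.6^\circ$. Table I gives a design inside it.

**Table I.** Design parameters. The indices follow from Ref. [17], with the slab correction for s, p and t. The coefficient $d_{33}$ is from Ref. [18].

| Quantity | Value |
|---|---|
| $\lambda_s,\lambda_p,\lambda_t,\lambda_i$ | 637.12, 1064, 1588, 3224.5 nm |
| $n_s,n_p,n_t,n_i$ | 2.201, 2.155, 2.134, 2.088 |
| $k_s,k_p,k_t,k_i$ | 21.706, 12.726, 8.4435, 4.069 µm⁻¹ |
| $\theta,\ \gamma$ | 72°, 10.38° |
| $q,\ K$ | 4.583, 2.410 µm⁻¹ |
| Domain width $l=\pi/K$ | 1.304 µm |
| Signal radius $w$, pump radius $w_p$ | 0.3, 1.5 mm |
| $d_{33}$ | 25 pm/V |

We choose $\theta$ near the top of the window because of the next process in pump power, $2\omega_p\to\omega_t+\omega_a$ with $\lambda_a=800$ nm. Its momentum along the walls is $(2k_s-3k_t)\sin\theta=17.20$ µm⁻¹. This exceeds the extraordinary wavenumber $k_a=17.09$ µm⁻¹, so that wave is evanescent too.

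Our results hold in the following model.

- The pump is classical and undepleted. DFG is treated to all orders in the pump, and SPDC to lowest order.
- The three beams obey lossless coupled-wave equations and share the slab mode $\phi(z)=\sqrt{2/h}\cos(\pi z/h)$. We neglect in-plane diffraction, since the shortest Rayleigh length is 0.38 m and the beams overlap for about 2 cm.
- The idler obeys the full Maxwell equations of the absorbing stack, with all guided and radiation modes.
- The stack is unbounded in the plane. In a 48 mm sample, the pump–telecom intensity overlap at the end faces would be about $10^{-7}$ of its peak.

## II. Frequency conversion of single NV photons

Let $\ell=x\cos\theta+y\sin\theta$ be the distance along a signal ray, and let $\xi=y\cos\theta-x\sin\theta$ label the ray. The input and collected modes both have the normalized profile $\psi(\xi)\propto e^{-\xi^2/w^2}$. Writing real fields as $Ee^{-i\omega t}+\text{c.c.}$, we take the pump

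$$
E_p=E_0\,\phi(z)\,e^{-\rho^2/w_p^2}e^{i\mathbf k_p\cdot\mathbf r},\qquad \rho=y\cos\theta_p-x\sin\theta_p=\xi\cos\gamma-\ell\sin\gamma .
$$

On each ray, the photon-flux amplitudes obey

$$
\partial_\ell\begin{pmatrix}a_s\\a_t\end{pmatrix}
=i\,g\begin{pmatrix}0&m^*\\m&0\end{pmatrix}\begin{pmatrix}a_s\\a_t\end{pmatrix},
\qquad m=\frac{s(x)e^{iKx}}{f}, \tag{4}
$$

$$
g=g_0e^{-\rho^2/w_p^2},\qquad g_0=\frac{2fd_{33}E_0}{c}\sqrt{\frac{\omega_s\omega_t}{n_sn_t}}\int\phi^3dz .
$$

Here $f$ is the mean Fourier coefficient of the grating, so that $m$ averages to one.

Every ray crosses the whole pump beam and acquires the same area $\int g\,d\ell=\sqrt\pi g_0\ell_0$, where $\ell_0=w_p/\sin\gamma$. We set this area to $\pi/2$, which gives complete conversion for $m=1$. Then

$$
g_0=\frac{\sqrt\pi}{2\ell_0}=106\ \text{m}^{-1},\qquad J=\int g^2d\ell=\frac{\pi^{3/2}}{4\sqrt2\,\ell_0}=118\ \text{m}^{-1}. \tag{5}
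$$

To assess the efficiency, we use the usual random duty-cycle model [5,16]. The walls sit at $(j+\tfrac12)l+u_j$. The displacements $u_j$ are independent, identically and symmetrically distributed, and satisfy $|u_j|<l/2$. With $C=\langle\cos Ku_j\rangle$ we have $f=2C/\pi$. Section S1 proves that the efficiency into the collected mode obeys

$$
\langle\eta\rangle\ge1-\mu^2\Big[1+\frac\pi2\Big(1+\frac1f\Big)\Big]^2,\qquad
\mu=\sqrt{(C^{-2}-1)\,l'J}+3\Big(1+\frac1f\Big)g_0l', \tag{6}
$$

where $l'=l/\cos\theta$. For displacements uniform within ±0.4 µm, about 30% of a domain, we find $C=0.852$, $f=0.5425$ and $\mu=0.0176$. Hence $\langle\eta\rangle>0.99$.

The required pump power is $2n_p\varepsilon_0cE_0^2\sqrt{\pi/2}\,w_p\approx220$ W. It is needed only while the NV center emits, so a 100 ns gate would use 22 µJ. A detuning of one NV linewidth adds a phase mismatch of less than $10^{-3}$ rad over $\ell_0$, which we neglect.

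## III. Conversion noise

We express the noise as the number $N$ of photons per second per hertz in the collected mode. Section S2 shows that

$$
N=32\,\varepsilon_0\omega_t\,\mathrm{Im}\,\big\langle\mathbf F,(A-\varepsilon)^{-1}\mathbf F\big\rangle,\qquad
\mathbf F=d_{33}\,s\,E_pU^*\,\hat{\mathbf z}. \tag{7}
$$

Here $A=k_0^{-2}\,\nabla\times\nabla\times$, the brackets denote the $L^2$ inner product, and $\varepsilon=\varepsilon'+i\varepsilon''$ is the relative permittivity tensor at $\omega_i$. The field $U$ is the collected mode traced back through the converter:

$$
U=(2n_t\varepsilon_0c)^{-1/2}\,\psi\,\phi\,b_t\,e^{i\mathbf k_t\cdot\mathbf r},
$$

where $(b_s,b_t)$ solves Eq. (4) and tends to $(0,1)$ as $\ell\to+\infty$. The factor $b_t$ accounts for the conversion of noise photons back to 637 nm [19].

In an absorbing crystal an evanescent idler can still deposit its energy, so the noise is not exactly zero. Suppose that $\varepsilon'\ge\varepsilon'_->0$ and $0<\varepsilon''_-\le\varepsilon''\le\varepsilon''_+$ throughout the stack. Choose a margin $\delta>0$, and set

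$$
\nu_0=\frac{q-\delta}{k_0},\qquad D=\min\{\varepsilon'_-,\ \nu_0^2-n_i^2\}.
$$

Assume that $\nu_0>n_i$, that $D>\varepsilon''_+$, and that the largest ordinary permittivity satisfies $\bar\varepsilon_o-n_i^2\le\nu_0^2$. Our main result is that, **for every arrangement of straight walls**,

$$
\boxed{\,N\le B\left[\frac{\varepsilon''_+}{(D-\varepsilon''_+)^2}+\frac{\Lambda}{\varepsilon''_-}\right],\qquad B=\frac{27\pi}{128}\,\frac{n_s\lambda_sJ}{f^2}.\,} \tag{8}
$$

The quantity $\Lambda$ bounds the part of the source that the finite beam widths spread below the cutoff. For any length $a>0$, with $\beta=a\cos\theta_p/w_p$, we may take

$$
\Lambda=\exp\Big[-2a\delta+\frac{2a^2\cos^2\theta}{w^2}+2\beta^2+\frac\pi f\,e^{\beta^2}\Big]. \tag{9}
$$

The proof, in Sec. S3, uses no statistical assumption. It covers duty-cycle errors, period errors, and missing or merged domains. In Eq. (8), $f$ only records the pump power that has been set.

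For our design we take $\delta=0.06$ µm⁻¹ and $a=1$ mm. Then $\nu_0^2-n_i^2=1.03$ and $\varepsilon'_-=1$, so $D=1$. The condition on $\bar\varepsilon_o=4.63$ is met. We find $B=3.73\times10^{-4}$ and $\Lambda<10^{-48}$, so the second term of Eq. (8) is negligible for any $\varepsilon''_->10^{-30}$.

The noise is therefore controlled by absorption alone. Let $\alpha_i=k_0\varepsilon''_+/n_i$ be the corresponding absorption coefficient at 3.2 µm. Then

$$
N\le4.2\times10^{-10}\;\frac{\alpha_i}{0.01\ \text{cm}^{-1}}. \tag{10}
$$

We treat $\alpha_i$ as an input parameter; absorption spectra of lithium niobate are given in Ref. [20]. For $\alpha_i=0.01$ cm⁻¹, the bound is 0.42 s⁻¹ GHz⁻¹. It stays below the 17 s⁻¹ GHz⁻¹ of Ref. [12] for any $\alpha_i<0.4$ cm⁻¹. The measured figure includes all noise processes and is reduced by collection losses. Ours covers SPDC only and is taken before those losses.

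The remaining question is what happens when the walls are not straight. Let wall $j$ deviate by a small amount $r_j(y)$, independently of the others, with a power spectrum $S$ normalized to $\int S\,d\kappa/2\pi=\langle r^2\rangle$. For wide beams in a uniform transparent crystal, the leading-order noise is (Sec. S4)

$$
\langle N_r\rangle=\frac{B'k_0^2}{\pi l}\int_{-k_i}^{k_i}\frac{S(k_y-q)}{\sqrt{k_i^2-k_y^2}}\,dk_y,\qquad B'=32\varepsilon_0\omega_t\|\mathbf F\|^2\le B. \tag{11}
$$

Rigid displacements of variance $\sigma^2$ have their whole spectrum at $\kappa=0$. For $|q|<k_i$ they give

$$
\langle N_r\rangle=\frac{2B'k_0^2\sigma^2}{l\sqrt{k_i^2-q^2}},
$$

which at $q=0$ is the familiar noise pedestal [5,6]. For $q>k_i$ they give zero. The lower limit in Eq. (3) is thus a sharp threshold.

Above threshold, only roughness with wavenumbers between $q-k_i$ and $q+k_i$ contributes. In our design these correspond to periods from 0.73 to 12 µm. For a flat spectrum with rms amplitude $r$ in this band, Eq. (11) gives at most about $4\times10^{-10}\,(r/1\ \text{nm})^2$. For the slab this is only an estimate, because Eq. (11) ignores the confinement of the idler.

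By this estimate, walls straight to 1 nm in that band add about as much noise as Eq. (10) allows at 0.01 cm⁻¹. Walls straight to about 6 nm keep the noise below that of Ref. [12]. We have not established that existing poling meets either tolerance.

## IV. Photon statistics after frequency conversion

We now apply the straight-wall bound to the source of Ref. [4]. It delivers $7.1\times10^{-4}$ photons per excitation, which are detected in a window $T=20$ ns behind a filter of bandwidth $\Delta\nu=500$ MHz. With $\eta=0.99$ and $\alpha_i=0.01$ cm⁻¹, the mean signal and noise photon numbers per window are

$$
p_S=7.0\times10^{-4},\qquad p_N=N\,\Delta\nu\,T\le4.2\times10^{-9}.
$$

The ratio of signal to SPDC noise is therefore above $1.6\times10^5$. The data of Ref. [4] give about 16 for the ratio of signal to pump-induced noise at 110 mW, so the predicted gain is four orders of magnitude. Dark counts must be added for any real detector.

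The SPDC light is a phase-insensitive Gaussian field, independent of the signal. Let $G_S$ and $G_N$ be the first-order correlation kernels of signal and noise in the window. They are positive, with traces $p_S$ and $p_N$. For an input with at most one photon, Wick's theorem gives

$$
\langle n(n-1)\rangle=2p_Sp_N+2\,\mathrm{tr}(G_SG_N)+p_N^2+\mathrm{tr}\,G_N^2\le4p_Sp_N+2p_N^2 .
$$

Dividing by $(p_S+p_N)^2$ yields

$$
g^{(2)}(0)\le4p_N/p_S<3\times10^{-5}. \tag{12}
$$

This is well below the value 0.003 measured before conversion in Ref. [4], where conversion raised it to 0.32 with dark counts included.

## V. Conclusion and outlook

We have shown that the noise from misplaced domain walls is avoidable in a one-step, short-wavelength-pumped converter. Any normally dispersive crystal has a range of angles in which DFG can be quasi-phase matched while the SPDC idler cannot propagate. For NV photons, our design combines a mean internal efficiency above 99% with an SPDC bound that holds for all positions of straight walls and is set by idler absorption.

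These are predictions within the model of Sec. I, and they do not constitute a measured record. Coupling and propagation losses will lower the efficiency. Raman scattering, fluorescence and processes of higher order in the pump lie outside Eq. (8) and may set the next noise floor. The design also needs a 2.6 µm poling period, somewhat shorter than the 3.07 µm realized in a 5 µm layer in Ref. [10].

The mechanism can be tested without an NV center. Equation (11) predicts that the noise collected at 1588 nm collapses as the pump and collection angles are turned through $q=k_i$.

## Supplemental Material

### S1. Efficiency bound

Fix a ray and divide it into cells $jl\le x\le(j+1)l$. Each cell has path length $l'$ and contains one wall. We take $s=(-1)^j$ at the start of cell $j$. Integrating on both sides of the wall gives

$$
\int_{jl}^{(j+1)l}s\,e^{iKx}dx=\frac2K\,e^{iKu_j}.
$$

The cell averages of $m$ are therefore $e^{iKu_j}/C$. They are independent, with mean 1 and variance $C^{-2}-1$.

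Define $M(\ell)=\int_{-\infty}^{\ell}g\,(m-1)\,d\ell'$. In each complete cell, replace $g$ by its cell average $g_j$. The resulting sum has zero mean, and its variance is at most

$$
(C^{-2}-1)\sum_j(g_jl')^2\le(C^{-2}-1)\,l'J .
$$

We have $|m-1|\le1+1/f$, and the total variation of $g$ is $2g_0$. The replacement thus changes $M$ by at most $2(1+1/f)g_0l'$. The last, incomplete cell adds at most $(1+1/f)g_0l'$. Hence $\langle|M(\ell)|^2\rangle^{1/2}\le\mu$ for all $\ell$.

Write Eq. (4) as $\partial_\ell V=iHV$ for the unitary propagator $V$, and let $V_0$ and $H_0$ correspond to $m=1$. At the output,

$$
V_0^\dagger V-1=i\int V_0^\dagger(H-H_0)V\,d\ell .
$$

We integrate by parts, using $\|H_0\|=g$ and $\|H\|=g/f$, and obtain

$$
\|V-V_0\|\le|M(\infty)|+\Big(1+\frac1f\Big)\int g\,|M|\,d\ell .
$$

By Minkowski's inequality, the rms value of the left side is at most $\mu[1+\frac\pi2(1+1/f)]$.

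The propagator $V_0$ maps $(1,0)$ to $(0,i)$. Unitarity then gives $\mathrm{Re}(-iV_{ts})\ge1-\frac12\|V-V_0\|^2$ on each ray. Set $X=\int|\psi|^2\|V-V_0\|^2d\xi$. For $X\le2$,

$$
\eta=\Big|\int|\psi|^2V_{ts}\,d\xi\Big|^2\ge(1-X/2)^2\ge1-X .
$$

For $X>2$ the inequality $\eta\ge1-X$ is trivial. Averaging over the walls proves Eq. (6).

### S2. Noise formula

We use the Green-function description of quantum fields in absorbing media [21], which was applied to SPDC in Ref. [22]. Write the field as $\int_0^\infty\hat{\mathbf E}(\omega)e^{-i\omega t}d\omega+\text{h.c.}$ Its vacuum correlation is

$$
\langle\hat{\mathbf E}(\mathbf r,\omega)\hat{\mathbf E}^\dagger(\mathbf r',\omega')\rangle=\frac{\hbar}{\pi\varepsilon_0}\,\mathrm{Im}\,(A-\varepsilon)^{-1}(\mathbf r,\mathbf r')\;\delta(\omega-\omega').
$$

The thermal occupation at 3.2 µm is below $10^{-6}$ at room temperature and is neglected.

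The pump and the idler vacuum create the telecom polarization $\hat P=4\varepsilon_0d_{33}sE_p\hat E_z^\dagger$. It enters Eq. (4) as a source for $a_t$. Because the propagator is unitary, a source at a given point reaches the collected mode with weight $b_t^*$. The noise amplitude, normalized to photon flux, is therefore

$$
\hat a_N=i\sqrt{\omega_t/\hbar}\int U^*\hat P\,d^3r=4i\varepsilon_0\sqrt{\omega_t/\hbar}\int F_z\hat E_z^\dagger\,d^3r .
$$

Equating $\langle\hat a_N^\dagger\hat a_N\rangle$ with $\int N\,d\omega/2\pi$ gives Eq. (7).

### S3. Proof of the noise bound

*Size of the source.* Unitarity gives $|b_t|\le1$. Using $|s|\le1$ and the definition of $g_0$, we find

$$
32\varepsilon_0\omega_t\|\mathbf F\|^2\le\frac{2n_s\lambda_sJ}{\pi f^2}\,\frac{\int\phi^4dz}{(\int\phi^3dz)^2}=B, \tag{S1}
$$

since the ratio of the integrals is $27\pi^2/256$.

*Reduction to absorption.* The operator $A$ is self-adjoint and $\varepsilon''\ge\varepsilon''_->0$, so $A-\varepsilon$ is invertible. For $\mathbf E=(A-\varepsilon)^{-1}\mathbf F$,

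$$
\mathrm{Im}\langle\mathbf F,\mathbf E\rangle=\langle\mathbf E,\varepsilon''\mathbf E\rangle. \tag{S2}
$$

The stack is invariant in the plane, so different in-plane wave vectors contribute additively. We split the source into $\mathbf F_>$, with $k_y\ge q-\delta$, and the remainder $\mathbf F_<$.

*Components beyond the cutoff.* Fix an in-plane wave vector of length $k_0\nu$ with $\nu\ge\nu_0$. By mirror symmetry, a source along $z$ excites only fields lying in the plane spanned by this vector and $\hat{\mathbf z}$. Decompose $\mathbf E=\mathbf E_T+\mathbf E_L$ into orthogonal divergence-free and curl-free parts. Then $A\mathbf E_L=0$.

A Fourier component of $\mathbf E_T$ with $k_z=k_0\zeta$ is an eigenvector of $A$ with eigenvalue $\nu^2+\zeta^2$. Its in-plane and $z$ components are proportional to $(-\zeta,\nu)$. We also have $\varepsilon'\le\mathrm{diag}(\bar\varepsilon_o,\bar\varepsilon_o,n_i^2)$, and

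$$
\nu^2+\zeta^2-\frac{\bar\varepsilon_o\zeta^2+n_i^2\nu^2}{\nu^2+\zeta^2}
=\nu^2-n_i^2+\zeta^2\Big(1-\frac{\bar\varepsilon_o-n_i^2}{\nu^2+\zeta^2}\Big)\ge\nu_0^2-n_i^2 .
$$

It follows that $\langle\mathbf E_T,(A-\varepsilon')\mathbf E_T\rangle\ge D\|\mathbf E_T\|^2$.

We now test the field equation with $\mathbf E_T-\mathbf E_L$, a standard device for indefinite problems [23]. The cross terms cancel in the real part:

$$
\mathrm{Re}\langle\mathbf E_T-\mathbf E_L,(A-\varepsilon')\mathbf E\rangle
=\langle\mathbf E_T,(A-\varepsilon')\mathbf E_T\rangle+\langle\mathbf E_L,\varepsilon'\mathbf E_L\rangle\ge D\|\mathbf E\|^2 .
$$

Since $\|\mathbf E_T-\mathbf E_L\|=\|\mathbf E\|$ and $(A-\varepsilon')\mathbf E=\mathbf F_>+i\varepsilon''\mathbf E$, we obtain $\|\mathbf E\|\le\|\mathbf F_>\|/(D-\varepsilon''_+)$. By Eq. (S2), these components contribute at most

$$
\frac{\varepsilon''_+\|\mathbf F_>\|^2}{(D-\varepsilon''_+)^2}. \tag{S3}
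$$

*Remaining components.* Equation (S2) gives $\varepsilon''_-\|\mathbf E\|^2\le\|\mathbf F_<\|\,\|\mathbf E\|$. Their contribution is therefore at most $\|\mathbf F_<\|^2/\varepsilon''_-$.

To bound this norm, write $F_z=e^{iqy}\tilde F$. At fixed $x$ and $z$, the envelope $\tilde F$ extends to an entire function of $y$. Indeed, $\psi$ and the pump are Gaussians. Moreover, with $x$ as the variable along each ray, $b_t^*$ solves a linear equation that depends on the ray only through the entire function $g$. This is the step that uses the straightness of the walls.

Now shift $y\to y+ia$. The squared moduli of the two Gaussians are multiplied by $e^{2a^2\cos^2\theta/w^2}$ and $e^{2\beta^2}$. The area $\int|g|\,d\ell$ becomes $\frac\pi2e^{\beta^2}$. Since $|m|\le1/f$, Grönwall's inequality bounds the squared modulus of the continued $b_t^*$ by $\exp(\frac\pi fe^{\beta^2})$.

The shift multiplies the Fourier component at $k_y$ by $e^{a(q-k_y)}$. Parseval's identity then gives

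$$
\|\mathbf F_<\|^2\le e^{-2a\delta}\,\|\tilde F(x,y+ia,z)\|^2 .
$$

Estimating the right side as in Eq. (S1) yields $32\varepsilon_0\omega_t\|\mathbf F_<\|^2\le B\Lambda$. Together with Eqs. (7), (S1) and (S3), this proves Eq. (8).

### S4. Displaced and rough walls

To first order, the deviation of wall $j$ from the plane $x=x_j$ adds a sheet source at $x_j$ of strength $\pm2r_j(y)\,d_{33}E_pU^*$. Consider a uniform transparent crystal and beams that are wide in $z$. For a given $k_y$, the $zz$ kernel of $(A-\varepsilon)^{-1}$ is

$$
\frac{ik_0^2}{2k_x}\,e^{ik_x|x-x'|},\qquad k_x=\sqrt{k_i^2-k_y^2}.
$$

Its imaginary part vanishes for $|k_y|>k_i$. Independent walls with zero-mean deviations add incoherently, and there are $1/l$ of them per unit length. Equation (7) thus gives

$$
\langle N_r\rangle=B'\,\frac4l\int_{-k_i}^{k_i}\frac{dk_y}{2\pi}\,S(k_y-q)\,\frac{k_0^2}{2k_x},
$$

which is Eq. (11). A spectrum that is flat for $q-k_i<|\kappa|<q+k_i$, with rms amplitude $r$ in that band, has $S=\pi r^2/2k_i$. Then $\langle N_r\rangle\le\pi Bk_0^2r^2/(2k_il)$, which is the value quoted in Sec. III.
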